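\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Polyhedra with only real realizations]{Polyhedra all of whose
realizations are real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimally rigid graph with general edge lengths has finitely many
realizations in $3$-space. For an infinite class of triangulated spheres, we
construct edge lengths for which every complex realization is real. The class
has a member with $n$ vertices and $2^{n-3}F_{n-3}$ realizations, where $F_k$
is the $k$th Fibonacci number. We deduce that the largest number of real
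realizations of a minimally rigid graph with eight vertices is $160$, which
settles the first open case of the problem of finding this maximum. We also
deduce that every triangulated sphere with at most nine vertices, with one
possible exception, can have all its realizations real.
\end{abstract}

\maketitle

\section*{Introduction}

The edge lengths of a polyhedron with triangular faces do not determine its
shape if we give up convexity and allow faces to cross. Two tetrahedra with a
common face, for example, can be assembled in four ways, since each apex may
lie on either side of that face. The graph of any triangulated sphere is
minimally rigid~\cite{Gl}, and a minimally rigid graph with general edge
lengths has finitely many realizations up to proper rigid motions. The number
of complex realizations depends only on the graph. The number of real ones
depends on the lengths as well.

Borcea and Streinu~\cite{BS} began the systematic study of how large the real
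number can be. Write $r(n)$ for its maximum over all minimally rigid graphs
with $n$ vertices in $3$-space, and $c(n)$ for the corresponding complex
maximum. The octahedron gives $r(6)=16$; see~\cite{ETV}. Bartzos, Emiris,
Legersk\'y, and Tsigaridas~\cite{BELT1,BELT2} showed that $r(7)=48$, finding
suitable lengths by a numerical search along coupler curves. For eight
vertices, computer calculations~\cite{GKT,BELT1} give $c(8)=160$. The same
search found a graph with $128$ real realizations, but it did not reach
$160$, and $r(8)$ remained open. Gluing copies of the examples found in this
way gives lower bounds for $r(n)$ with growth rate less than $2.7$.

Call a graph \emph{fully real} if, for some general lengths, all its complex
realizations are real. This property cannot be taken for granted. Its analog
holds for the Stewart--Gough platform~\cite{Di}, but Jackson and
Owen~\cite{JO} showed that it fails for some rigid graphs in the plane.

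We prove that an infinite class of triangulated spheres, which we call tubes,
are fully real. Section~1 recalls the upper bound by orientations due to
Bartzos, Emiris, and Schicho~\cite{BES}. Our lengths are the distances between
centers of orthogonal spheres of rapidly decreasing radii, and Section~2
collects the facts that we need about such spheres. In Section~3 we show that
real realizations attain the orientation bound for every tube. This gives
$r(n)\geq 2^{n-3}F_{n-3}$, with growth rate $1+\sqrt5$. In Section~4 we prove
that
$$
  r(8)\ =\ c(8)\ =\ 160\,,
$$
establishing the upper bound by hand as well. We close with the question of
whether every triangulated sphere is fully real.

\section{Realizations and Orientations}

Let $G$ be a simple graph with $n$ vertices and $3n-6$ edges that contains a
triangle $\tau$. Give each edge $uv$ a length $\ell_{uv}>0$, and fix the
vertices of $\tau$ at the corners of a nondegenerate triangle in $\R^3$ with
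the prescribed sides. The other vertices are \emph{free}. A
\emph{realization} of $G$ assigns a point $x_v\in\C^3$ to each free vertex so
that
\begin{equation}\label{eq:edges}
  |x_u-x_v|^2\ =\ \ell_{uv}^2
  \qquad\mbox{for every edge $uv$ not in $\tau$.}
\end{equation}
Here $|y|^2:=y\cdot y$ is the sum of the squares of the coordinates. There are
$3n-9$ equations in $3n-9$ unknowns. Mirror images count as different
realizations, as in~\cite{BELT2,GKT}.

A realization is \emph{regular} if the Jacobian matrix of~\eqref{eq:edges} is
invertible there. Equivalently, if velocities $\dot x_v$ vanish on $\tau$ and
satisfy
\begin{equation}\label{eq:flex}
  (x_u-x_v)\cdot(\dot x_u-\dot x_v)\ =\ 0\qquad\mbox{for every edge $uv$,}
\end{equation}
then they all vanish.

For \emph{general} lengths, meaning those outside a proper algebraic subset,
all realizations are regular and their number is a constant $c(G)$. The graph
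is minimally rigid exactly when $c(G)>0$. Let $r(G)$ be the largest number of
real realizations for general lengths. Neither number depends on $\tau$, as
both count frameworks up to proper rigid motions. Thus $G$ is fully real when
$r(G)=c(G)$.

Real regular realizations persist when the lengths are perturbed. Hence if
\emph{any} lengths, general or not, admit $N$ real regular realizations, then
$r(G)\geq N$.

Let $o(G,\tau)$ be the number of orientations of the edges not in $\tau$ for
which every free vertex has outdegree $3$ and every vertex of $\tau$ has
outdegree $0$.

\begin{prop}[\cite{BES}]\label{prop:bezout}
 We have $c(G)\leq 2^{n-3}\,o(G,\tau)$.
\end{prop}

\begin{proof}
For each free vertex, add an unknown $s_v$ and the equation $s_v=|x_v|^2$.
Rewrite~\eqref{eq:edges} as $s_u+s_v-2x_u\cdot x_v=\ell_{uv}^2$, where
$s_u:=|x_u|^2$ is a constant if $u\in\tau$. This equation has degree at most
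$1$ in each of the blocks $(x_u,s_u)$ and $(x_v,s_v)$. By the multihomogeneous
B\'ezout theorem, the number of isolated solutions is at most the coefficient
of $\prod_{v\notin\tau} t_v^4$ in
$$
  \prod_{v\notin\tau}2t_v\ \prod_{uv\not\subset\tau}(t_u+t_v)\,,
$$
where $t_u:=0$ for $u\in\tau$. Choosing the term $t_u$ from the factor
$t_u+t_v$ amounts to directing the edge $uv$ away from $u$. The coefficient is
therefore $2^{n-3}o(G,\tau)$.
\end{proof}

\section{Orthogonal Spheres}

Let $S_v\subset\R^3$ denote the sphere with center $x_v$ and radius
$\rho_v>0$. For two spheres, set
$$
  [uv]\ :=\ \frac{\rho_u^2+\rho_v^2-|x_u-x_v|^2}{2\rho_u\rho_v}\,,
$$
so that $[uu]=1$. Spheres with distinct centers meet in a circle when
$|[uv]|<1$ and are tangent when $[uv]=\pm1$. They are \emph{orthogonal} when
$[uv]=0$.

The \emph{power} of a point $y$ with respect to $S_v$ is
$|y-x_v|^2-\rho_v^2$. Fix spheres $S_b$ and $S_d$ with distinct centers. The
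points having equal power with respect to both form their \emph{radical
plane} $\Pi$, which is perpendicular to the line through the centers. Let $p$
be the point where $\Pi$ meets this line. A direct calculation shows that the
power of $p$ with respect to either sphere is $-h$, where
\begin{equation}\label{eq:h}
  h\ =\ \frac{\rho_b^2\,\rho_d^2\,(1-[bd]^2)}{|x_b-x_d|^2}\,.
\end{equation}

\begin{lemma}\label{lem:spheres}
 Let $S_b$, $S_d$, $\Pi$, and $p$ be as above.
 \begin{enumerate}
  \item[(1)]
   Suppose that $[bd]=\pm1$, so that $S_b$ and $S_d$ touch at $p$. If $S_i$
   and $S_j$ are orthogonal to both, then they have their centers in $\Pi$,
   they pass through $p$, and $[ij]$ is the cosine of the angle between
   $x_i-p$ and $x_j-p$.
  \item[(2)]
   Suppose that $S_a$, $S_c$, and $S_w$ are orthogonal to both $S_b$ and
   $S_d$, and that $[aw]=0$, $[cw]=\pm1$, and $[ac]\neq0$. Then $|[bd]|<1$.
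 \end{enumerate}
\end{lemma}

\begin{proof}
If $S_i$ is orthogonal to $S_b$ and $S_d$, then $x_i$ has power $\rho_i^2$
with respect to each of them. So $x_i\in\Pi$, and by Pythagoras' theorem
$|x_i-p|^2=h+\rho_i^2$. For two such spheres, possibly equal, expanding
$|x_i-x_j|^2$ gives
\begin{equation}\label{eq:gram}
  (x_i-p)\cdot(x_j-p)\ =\ h+\rho_i\rho_j[ij]\,.
\end{equation}
Statement (1) is the case $h=0$.

For (2), suppose that $h\leq0$, and let $i,j$ range over $\{a,c,w\}$.
By~\eqref{eq:gram}, the matrix $(\rho_i\rho_j[ij])$ is a Gram matrix plus
$-h$ times the matrix of all ones. It is thus positive semidefinite, and so is
the matrix $([ij])$. But the latter has determinant
$$
  1-[ac]^2-[cw]^2\ =\ -[ac]^2\ <\ 0\,.
$$
Hence $h>0$, and $|[bd]|<1$ by~\eqref{eq:h}.
\end{proof}

\section{Tubes}

We define a class of triangulated discs, called \emph{cups}. The boundary of a
cup is a $4$-cycle, its \emph{rim}. Each of the two pairs of opposite vertices
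of the rim carries an integer \emph{weight}.

The \emph{initial cup} has rim $1,2,3,4$ and consists of the triangles $123$
and $134$. The pair $\{1,3\}$ has weight $0$ and the pair $\{2,4\}$ has
weight $1$. We always take $\tau=123$.

Let $C$ be a cup with rim $a,b,c,d$ in cyclic order, where $\{a,c\}$ has
weight $\alpha$ and $\{b,d\}$ has weight $\beta$. To \emph{grow $C$ at $a$},
add a vertex $w$ and the triangles $wab$ and $wad$. The result is a cup $C'$
with rim $w,b,c,d$. Give $\{w,c\}$ the weight $\alpha+\beta$, and let
$\{b,d\}$ keep the weight $\beta$. The cups are the discs obtained from the
initial cup by growing repeatedly, each time at any vertex of the rim. A cup
with $m$ vertices has $3m-7$ edges.

Adding the edge $wc$ to the cup $C'$ closes it to a triangulated sphere
$T=C'+wc$. We call $T$ a \emph{tube} of \emph{weight} $\alpha+\beta$.

\begin{thm}\label{thm:tube}
 If $T$ is a tube with $n$ vertices and weight $\Delta$, then
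 $$
   r(T)\ =\ c(T)\ =\ 2^{n-3}\Delta\,.
 $$
\end{thm}

We give two examples and a consequence before the proof.

\begin{ex}\label{ex:bipyramid}
If we never grow at $2$ or $4$, then $T$ is the bipyramid over an
$(n-2)$-gon, with apexes $2$ and $4$. Its weight is $n-4$.
\end{ex}

\begin{ex}\label{ex:helix}
Number the vertices in order of appearance and always grow at the oldest
vertex of the rim. For $n\geq5$ this gives the \emph{helix} $H_n$. Its
vertices are $1,\ldots,n$, and its edges are $\{1,3\}$, $\{n-2,n\}$, and all
pairs $\{i,j\}$ with $|i-j|\in\{1,3,4\}$. The pair $\{k-2,k\}$ has weight
$F_{k-3}$, where $F_0=0$, $F_1=1$, and $F_{k}=F_{k-1}+F_{k-2}$. So $H_n$ has
weight $F_{n-3}$. The helices $H_6$, $H_7$, and $H_8$ are the octahedron, the
pentagonal bipyramid, and the snub disphenoid (or Siamese dodecahedron).
\end{ex}

\begin{cor}\label{cor:fibonacci}
 For every $n\geq5$, we have $r(n)\geq 2^{n-3}F_{n-3}$.
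\end{cor}

Table~\ref{table} compares this bound with the values of $c(n)$ computed
in~\cite{GKT}.

\begin{table}[htb]
 \begin{tabular}{|c||c|c|c|c|c|}\hline
  $n$ & 6 & 7 & 8 & 9 & 10\\\hline
  \rule{0pt}{13pt}$r(H_n)$ & 16 & 48 & 160 & 512 & 1664\\\hline
  \rule{0pt}{13pt}$c(n)$ & 16 & 48 & 160 & 640 & 2560\\\hline
 \end{tabular}\medskip
 \caption{Real realizations of helices and complex maxima\label{table}}
\end{table}

The upper bound in Theorem~\ref{thm:tube} is a count of orientations.

\begin{lemma}\label{lem:weight}
 A tube $T$ of weight $\Delta$ has $o(T,\tau)=\Delta$.
\end{lemma}

\begin{proof}
For a free vertex $z$ of a cup $C$, let $o_C(z)$ count the orientations of the
edges not in $\tau$ for which $z$ has outdegree $2$, the other free vertices
have outdegree $3$, and the vertices of $\tau$ have outdegree $0$. Set
$o_C(z):=0$ for $z\in\tau$. We claim that each pair $\{y,z\}$ of opposite rim
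vertices has weight $o_C(y)+o_C(z)$. This holds for the initial cup, where
$o_C(4)=1$.

Grow $C$ at $a$ to get $C'$. If $z\neq w$, then all three edges at $w$ must
leave $w$, and so $o_{C'}(z)=o_C(z)$. If $z=w$, then exactly one of these
edges enters $w$, and so
$$
  o_{C'}(w)\ =\ o_C(a)+o_C(b)+o_C(d)\,.
$$
Thus $o_{C'}(w)+o_{C'}(c)=\alpha+\beta$, which proves the claim. Finally, the
edge $wc$ of $T=C'+wc$ leaves either $w$ or $c$. Hence
$o(T,\tau)=o_{C'}(w)+o_{C'}(c)=\Delta$.
\end{proof}

We now choose the lengths. Assign distinct radii $\rho_v>0$ to the vertices of
a cup $C$, and set
\begin{equation}\label{eq:lengths}
  \ell_{13}^2:=\rho_1^2+\rho_3^2-\rho_1\rho_3\,,\qquad
  \ell_{uv}^2:=\rho_u^2+\rho_v^2\quad\mbox{for every other edge $uv$.}
\end{equation}
A real solution of the equations~\eqref{eq:edges} for $C$ is then a
configuration of spheres $S_v$ in which $[13]=\frac12$ and all other adjacent
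spheres are orthogonal. In particular, consecutive spheres of the rim are
orthogonal.

Let $C$ have rim $a,b,c,d$. A real solution $x$ is a \emph{contact} for the
pair $\{b,d\}$ if
\begin{enumerate}
 \item[(C1)] $[bd]=\pm1$;
 \item[(C2)] $x$ is a regular realization of $C+bd$, where the new edge has
             length $|x_b-x_d|$; and
 \item[(C3)] $0<|[ac]|<1$.
\end{enumerate}
Contacts for $\{a,c\}$ are defined by exchanging the two pairs. Since the
radii are distinct, (C1) implies that $x_b\neq x_d$. By (C1) and (C3), no
solution is a contact for both pairs.

The next lemma shows that contacts reproduce according to the same rule as the
weights.

\begin{lemma}\label{lem:contacts}
 Let $C'$ be obtained by growing $C$ at $a$, and give the new vertex $w$ a
 radius $\epsilon$ smaller than all the radii of $C$.
 \begin{enumerate}
  \item[(1)]
   Every contact of $C$ for $\{b,d\}$ extends to two contacts of $C'$ for
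   $\{b,d\}$.
  \item[(2)]
   Let $x$ be a contact of $C$ for either pair, and let
   $\gamma\in\{-1,0,1\}$. For all sufficiently small $\epsilon$, there is a
   real regular realization of $C'+wc$ with $[wc]=\gamma$, whose restriction
   to $C$ tends to $x$ as $\epsilon\to0$. If $\gamma=\pm1$, it is a contact of
   $C'$ for $\{w,c\}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S_b$ and $S_d$ touch at $p$, with radical plane $\Pi$. By
Lemma~\ref{lem:spheres}(1), the centers $x_a$ and $x_c$ lie in $\Pi$, and $p$
lies on all four spheres of the rim. Let $e$ be one of the two unit vectors
parallel to $\Pi$ and perpendicular to $x_a-p$, and set $x_w:=p+\epsilon e$.
Then $|x_w-x_i|^2=\epsilon^2+\rho_i^2$ for $i=a,b,d$. We have extended the
contact to a real solution for $C'$, and (C1) still holds.

The vectors $x_w-x_b$ and $x_w-x_d$ have the same span as $e$ and $x_b-x_d$.
This span is perpendicular to the nonzero vector $x_a-p$, so it does not
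contain $x_w-x_a$. Now consider velocities satisfying~\eqref{eq:flex} for
$C'+bd$. They vanish on $C$, by (C2) for $C$. Then $\dot x_w$ is perpendicular
to three independent vectors, so it vanishes too. This proves (C2) for $C'$.

By Lemma~\ref{lem:spheres}(1), the numbers $[ac]$ and $[wc]$ are the cosines
of the angles that $x_c-p$ makes with two perpendicular directions in $\Pi$.
Hence $[wc]^2=1-[ac]^2$, and (C3) for $C'$ follows from (C3) for $C$.

(2) Consider the edge equations of $C$ together with
\begin{equation}\label{eq:cap}
 \begin{aligned}
  |x_w-x_i|^2\ &=\ \rho_i^2+\epsilon^2\qquad\mbox{for } i=a,b,d\,,\\
  |x_w-x_c|^2\ &=\ \rho_c^2+\epsilon^2-2\gamma\epsilon\rho_c\,.
 \end{aligned}
\end{equation}
For $\epsilon>0$, these are the equations of $C'+wc$ with $[wc]=\gamma$. For
$\epsilon=0$, the equations~\eqref{eq:cap} say that $x_w$ lies on all four
spheres of the rim.

We show that $x$ gives a regular solution at $\epsilon=0$. That system treats
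the two pairs alike, so for this step we may assume that $x$ is a contact for
$\{b,d\}$. Let $S_b$ and $S_d$ touch at $p$. By Lemma~\ref{lem:spheres}(1),
setting $x_w:=p$ gives a solution. Consider velocities
satisfying~\eqref{eq:flex} for $C'+wc$ at this solution. The vectors $p-x_b$
and $p-x_d$ are nonzero multiples of $\nu:=x_b-x_d$. The edges $wb$ and $wd$
therefore give
$$
  \nu\cdot\dot x_b\ =\ \nu\cdot\dot x_w\ =\ \nu\cdot\dot x_d\,.
$$
So the velocities satisfy~\eqref{eq:flex} for $C+bd$, and they vanish on $C$
by (C2). Then $\dot x_w$ is perpendicular to $\nu$, $x_a-p$, and $x_c-p$. The
last two vectors are perpendicular to $\nu$, and they are independent because
$|[ac]|<1$. Hence $\dot x_w=0$, and the solution is regular.

By the implicit function theorem, this solution continues to a real regular
solution for all small $\epsilon$.

Suppose that $\gamma=\pm1$ and that $\epsilon>0$ is small. The continued
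solution satisfies (C1) and (C2) for the pair $\{w,c\}$, and it remains to
show that $0<|[bd]|<1$. If $x$ is a contact for $\{a,c\}$, then these
inequalities hold at $x$ and persist by continuity. If $x$ is a contact for
$\{b,d\}$, then continuity gives $[bd]\neq0$ and $[ac]\neq0$. The spheres
$S_a$, $S_c$, and $S_w$ are orthogonal to $S_b$ and $S_d$, with $[aw]=0$ and
$[cw]=\pm1$. So $|[bd]|<1$ by Lemma~\ref{lem:spheres}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
We claim that every cup with $m$ vertices has radii for which the number of
contacts for each pair is at least $2^{m-2}$ times the weight of that pair.

For the initial cup, choose any four distinct radii. Let $e_1$ and $e_3$ be
unit vectors making an angle of $60^\circ$, and let $\nu$ be a unit vector
perpendicular to both. The points
$$
  x_1=\rho_1e_1\,,\qquad x_3=\rho_3e_3\,,\qquad
  x_2=\rho_2\nu\,,\qquad x_4=\pm\rho_4\nu
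$$
have the distances~\eqref{eq:lengths}, with $[24]=\pm1$ and $[13]=\frac12$.
They span a nondegenerate tetrahedron, so (C2) holds. After moving the
triangle $123$ to its fixed position, the two signs and their mirror images
give four contacts for $\{2,4\}$, as required.

Suppose the claim holds for $C$, with weights $\alpha$ and $\beta$, and grow
$C$ at $a$. Select $2^{m-2}\alpha$ contacts for $\{a,c\}$ and $2^{m-2}\beta$
contacts for $\{b,d\}$. Apply Lemma~\ref{lem:contacts}(2) to each of them and
to each $\gamma$. For small $\epsilon$ the resulting realizations are
distinct, because any two of them either have different values of $[wc]$ or
restrict to solutions near different contacts. The values $\gamma=\pm1$ give
$2^{m-1}(\alpha+\beta)$ contacts of $C'$ for $\{w,c\}$.
Lemma~\ref{lem:contacts}(1) gives $2^{m-1}\beta$ contacts of $C'$ for
$\{b,d\}$. This proves the claim.

Now let $T=C'+wc$, so that $m=n-1$ and $\Delta=\alpha+\beta$. The value
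$\gamma=0$ gives $2^{n-3}\Delta$ real regular realizations of $T$, all with
the lengths~\eqref{eq:lengths}. Together with
Proposition~\ref{prop:bezout} and Lemma~\ref{lem:weight}, this yields
$2^{n-3}\Delta\leq r(T)\leq c(T)\leq 2^{n-3}\Delta$.
\end{proof}

\begin{rem}
Constructing real solutions by choosing small parameters one at a time, so
that each limiting condition splits without multiplicities, is the technique
that Sottile~\cite{So} calls Schubert induction. In our setting the limiting
condition is that the four spheres of the rim have a common point. It splits
into the tangency of one opposite pair or the other. Condition (C3) keeps the
solutions away from the places where these two branches meet.
\end{rem}

\section{Graphs with Eight Vertices}

\begin{thm}\label{thm:eight}
 We have $r(8)=c(8)=160$. The snub disphenoid attains both maxima.
\end{thm}

By Theorem~\ref{thm:tube}, $r(H_8)=2^5\cdot5=160$. The value of $c(8)$ was
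found by computer in~\cite{GKT,BELT1}. We give a direct proof that
$c(8)\leq160$, so that Theorem~\ref{thm:eight} does not depend on those
calculations.

The \emph{book} is the graph with two adjacent \emph{hubs} and three
\emph{pages}, each page being a vertex adjacent to just the two hubs.

\begin{lemma}\label{lem:five}
 Prescribe an outdegree for each vertex of a simple graph $K$.
 \begin{enumerate}
  \item[(1)]
   If $K$ has four vertices, then it has at most four orientations with these
   outdegrees.
  \item[(2)]
   If $K$ has five vertices and at most seven edges, then it has at most five
   such orientations, unless it is a book whose hubs have outdegree $2$ and
   whose pages have outdegree $1$.
 \end{enumerate}
\end{lemma}

\begin{proof}
Adding an edge and raising the outdegree of one of its ends cannot decrease
the count. So for (1) we may assume that $K$ is complete. Its possible
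outdegree sequences are $(3,2,1,0)$, $(3,1,1,1)$, $(2,2,2,0)$, and
$(2,2,1,1)$, and these have $1$, $2$, $2$, and $4$ orientations.

For (2) we may assume that $K$ has seven edges, since a graph with fewer can
be enlarged to one with seven edges that is not a book. A vertex of degree $1$
has the direction of its edge forced, and may be deleted. The same goes for a
vertex of degree $2$ with outdegree $0$ or $2$. A vertex of degree $2$ with
outdegree $1$ may be replaced by an edge joining its neighbors. We apply these
reductions according to the shape of the three edges missing from $K$.

If they form a star, or a path with two edges and a disjoint edge, then $K$
reduces to a simple graph on four vertices, and (1) applies.

If they form a path with three edges, then $K$ reduces to a subgraph of a
triangle with two of its sides doubled. The direction of the third side
determines how many edges of each doubled side point each way. The count is
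thus at most
$\binom{2}{i}\binom{2}{j}+\binom{2}{i+1}\binom{2}{j-1}$ for some integers $i$
and $j$, and this is at most $5$.

If they form a triangle, then $K$ is a book, and it reduces to at most four
parallel edges. The count is at most $4$, except when there are four edges and
two must point each way. That is the stated exception.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Suppose that $G$ has $8$ vertices and $18$ edges, and that $c(G)>160$. By
Proposition~\ref{prop:bezout}, $o(G,\tau)>5$ for every triangle $\tau$. An
edge joining a free vertex to $\tau$ must be directed toward $\tau$. So
$o(G,\tau)$ counts orientations, with prescribed outdegrees, of the graph
$G-\tau$ induced on the five free vertices.

Suppose that some vertex $v$ has degree at most $3$. The other seven vertices
span at least $15$ edges, so by Mantel's theorem they contain a triangle
$\tau$. All edges at $v$ must leave $v$, and so $o(G,\tau)\leq4$ by
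Lemma~\ref{lem:five}(1). Hence every degree is at least $4$.

Let $\sigma(\tau)$ be the sum of the degrees of the vertices of $\tau$. Then
$G-\tau$ has $21-\sigma(\tau)$ edges. Lemma~\ref{lem:five}(2) gives the
following statement.
\begin{enumerate}
 \item[$(*)$]
  If $\sigma(\tau)\geq14$, then $\sigma(\tau)=14$ and $G-\tau$ is a book whose
  hubs have degree $5$ in $G$ and whose pages have degree $4$ in $G$.
\end{enumerate}

There is a triangle with $\sigma(\tau)\geq14$. Indeed, a vertex of degree at
least $6$ has a common neighbor with each of its neighbors, and any triangle
containing it will do. If there is no such vertex, then four vertices have
degree $5$, because the degrees sum to $36$. Two of these must be adjacent,
and they have a common neighbor.

Fix such a triangle $\tau$. Let $g,g'$ be the hubs and $y_1,y_2,y_3$ the pages
of $G-\tau$. Each triangle $gg'y_i$ also has $\sigma=14$, so $(*)$ applies to
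it. The hubs of its complement have degree $5$ and thus lie in $\tau$. Since
$\sigma(\tau)=14$, we may write $\tau=uu'y_4$, where $u$ and $u'$ have degree
$5$ and $y_4$ has degree $4$. Then $u$ and $u'$ are the hubs for each
$i=1,2,3$, so they are adjacent to all of $y_1,\ldots,y_4$. This exhausts
their degrees, and the fifth neighbor of $g$ and of $g'$ must be $y_4$.
Therefore $G$ is the complete bipartite graph with parts $\{u,u',g,g'\}$ and
$\{y_1,\ldots,y_4\}$, together with the edges $uu'$ and $gg'$.

We bound $c(G)$ for this graph directly. Let $z_1,z_2,z_3,z_4$ be the unknown
squared distances for the pairs $ug$, $gu'$, $u'g'$, $g'u$. In any
realization, the Cayley--Menger determinant of $u,u',g,g',y_i$ vanishes for
each $i$. This gives four equations in $z$. For general lengths, every
realization has all $z_j\neq0$ and has $u,u',g,g'$ affinely independent, since
the configurations where this fails form a variety of smaller dimension than
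the space of lengths.

Conversely, let $z$ be a solution at which the Cayley--Menger determinant of
$u,u',g,g'$ is nonzero. It determines these four points up to isometry, and
then each $y_i$ has exactly one position. So $z$ comes from exactly two
realizations, which are mirror images. Such solutions are therefore finite in
number, and they form an open subset of the solution set, so they are
isolated. Thus $c(G)$ is at most twice the number of isolated solutions in
$(\C^\times)^4$.

A Cayley--Menger determinant has degree at most $2$ in the squared distances
from any one point. The exponents in our four equations therefore lie in the
polytope
$$
  P\ :=\ \{k\in\R_{\geq0}^4\mid
     k_1+k_2,\ k_2+k_3,\ k_3+k_4,\ k_4+k_1\ \leq\ 2\}\,.
$$
With $s:=\max(k_1,k_3)$ and $t:=\max(k_2,k_4)$, these inequalities say that
$s+t\leq2$. Hence $P$ has volume
$\int_0^2\!\int_0^{2-s}4st\,dt\,ds=\frac83$. By Kushnirenko's
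theorem~\cite{Ku}, there are at most $4!\cdot\frac83=64$ isolated solutions in
$(\C^\times)^4$. So $c(G)\leq128$, a contradiction.
\end{proof}

Tubes also account for nearly all small triangulated spheres.

\begin{cor}\label{cor:small}
 Every triangulated sphere with at most nine vertices is fully real, except
 possibly the triaugmented triangular prism.
\end{cor}

\begin{proof}
The tetrahedron is fully real. Inserting a vertex of degree $3$ into a face
doubles the number of complex realizations. It also doubles the number of real
ones, provided the new lengths are those of a nondegenerate tetrahedron over
that face. So it suffices to treat triangulations of minimum degree at least
$4$. For $n=6,7,8,9$ there are respectively $1$, $1$, $2$, and $5$ of
these~\cite{BF}.

The bipyramids of Example~\ref{ex:bipyramid} supply one for each $n$, and
$H_8$ is the second for $n=8$. For $n=9$, the bipyramid has $320$
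realizations. Two copies of a fully real octahedron glued along a face have
$256$ realizations, all real. There are also tubes of weights $7$ and $8$, for
which the successive new pairs have weights $1,2,3,4,7$ and $1,2,3,5,8$. They
have $448$ and $512$ realizations. Both numbers exceed $2\,c(8)$, so neither
tube has a vertex of degree $3$.

These four triangulations with nine vertices are distinct and fully real. Each
has two adjacent vertices of degree $4$; in a tube, take the last two vertices
added. The triaugmented triangular prism has no such pair, so it is the fifth.
\end{proof}

\section{Is Every Triangulated Sphere Fully Real?}

Our results determine $r(n)$ for $n=8$ but not for larger $n$. The next case
now stands at $512\leq r(9)\leq640$, by Table~\ref{table}. We do not claim
that the growth rate $1+\sqrt5$ of the helices is the largest possible.

The proof of Theorem~\ref{thm:tube} needs the rim to have four vertices. The
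normals at a common point of four cyclically orthogonal spheres must include a
parallel opposite pair. For five or more such spheres, no two normals need be
parallel, and we have no substitute for Lemma~\ref{lem:contacts}.

\begin{question}
Is every triangulated sphere fully real?
\end{question}

By Corollary~\ref{cor:small}, the triaugmented triangular prism is the
smallest case that we cannot decide. The computations in~\cite{BES} indicate
that Proposition~\ref{prop:bezout} is sharp over $\C$ for planar graphs. A
positive answer would then make the maximum number of real realizations of any
simplicial polyhedron a count of orientations, as Theorem~\ref{thm:tube} does
for tubes.

\begin{thebibliography}{99}

\bibitem{BELT1}
E.~Bartzos, I.~Z. Emiris, J.~Legersk\'y, and E.~Tsigaridas,
\emph{On the maximal number of real embeddings of spatial minimally rigid
graphs}, Proceedings of ISSAC 2018, ACM, 2018. arXiv:1802.05860.

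\bibitem{BELT2}
\bysame, \emph{On the maximal number of real embeddings of minimally rigid
graphs in $\R^2$, $\R^3$ and $S^2$}, J. Symbolic Comput. \textbf{102} (2021).
arXiv:1811.12800.

\bibitem{BES}
E.~Bartzos, I.~Z. Emiris, and J.~Schicho,
\emph{On the multihomogeneous B\'ezout bound on the number of embeddings of
minimally rigid graphs}, Appl. Algebra Engrg. Comm. Comput. \textbf{31}
(2020). arXiv:2005.14485.

\bibitem{BS}
C.~Borcea and I.~Streinu,
\emph{The number of embeddings of minimally rigid graphs},
Discrete Comput. Geom. \textbf{31} (2004), 287--303.

\bibitem{BF}
R.~Bowen and S.~Fisk,
\emph{Generation of triangulations of the sphere},
Math. Comp. \textbf{21} (1967), 250--252.

\bibitem{Di}
P.~Dietmaier,
\emph{The Stewart--Gough platform of general geometry can have $40$ real
postures}, Advances in Robot Kinematics: Analysis and Control, Kluwer, 1998.

\bibitem{ETV}
I.~Z. Emiris, E.~P. Tsigaridas, and A.~Varvitsiotis,
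\emph{Algebraic methods for counting Euclidean embeddings of rigid graphs},
Graph Drawing 2009, Springer, 2010. arXiv:0906.1437.

\bibitem{Gl}
H.~Gluck,
\emph{Almost all simply connected closed surfaces are rigid},
Geometric Topology, Lecture Notes in Math., vol.~438, Springer, 1975,
pp.~225--239.

\bibitem{GKT}
G.~Grasegger, C.~Koutschan, and E.~Tsigaridas,
\emph{Lower bounds on the number of realizations of rigid graphs},
Exp. Math. \textbf{29} (2020). arXiv:1710.08237.

\bibitem{Ku}
A.~G. Kushnirenko,
\emph{Newton polytopes and the B\'ezout theorem},
Funct. Anal. Appl. \textbf{10} (1976), 233--235.

\bibitem{So}
F.~Sottile,
\emph{Some real and unreal enumerative geometry for flag manifolds},
Michigan Math. J. \textbf{48} (2000), 573--592.

\end{thebibliography}

\end{document}
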